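# Total Energies and Quasiparticle Bands from a Self-Energy Model Exact in Linear Response

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a generalized Kohn-Sham functional whose cost scales as that of the local density approximation. At every density in a prescribed range it reproduces four properties of the homogeneous electron gas: the energy, the static response at all wavevectors, the quasiparticle dispersion, and the elastic scattering amplitude of a quasiparticle. For a weak external potential of any shape, the total energy is then exact to second order and the band gaps to first order. The quasiparticle properties enter through an expansion that is exact at the Fermi surface and converges rapidly elsewhere. We also show that Kohn-Sham potentials, meta-GGAs and the self-energy model of Sánchez-Friera and Godby obey a sum rule that interacting electrons need not satisfy. One double-commutator term removes this restriction.

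---

Kohn-Sham density-functional theory [1] gives the ground-state energy of interacting electrons through independent particles in a local potential. The eigenvalues of these particles are not quasiparticle energies, and even the exact potential can give the wrong band gap and Fermi surface [2]. Generalized Kohn-Sham (GKS) schemes [3] allow a non-local potential, which can describe both kinds of quantity. Those based on screened exchange, however, are much more expensive than the local density approximation (LDA).

Sánchez-Friera and Godby [4] avoided this expense with their Σ-GKS scheme, in which the self-energy is a density-dependent field multiplied by a Yukawa spreading function. It is exact for the energy of the homogeneous electron gas (jellium), and it improves on the LDA response at short wavelengths when compared with quantum Monte Carlo [5]. The response remains approximate, the valence bands are too wide, and the spreading function depends on the average density of the whole system.

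Other work treats the two sides of the problem separately. Non-local density functionals can be given the exact jellium response [6,7], but they retain the Kohn-Sham spectrum. Local-density self-energies [8] and connector theory [9] import the jellium spectrum, but do not derive it from a total-energy functional. Density-dependent masses [10], functionals linear in the density matrix [11] and recent meta-generalized gradient approximations (meta-GGAs) [12] are variational, but are not constructed to be exact for either the full response or the spectrum. Kohn-Sham bands have also been identified as the leading term of an effective field theory, with residual errors of a few percent in the mass and vertex of jellium [13]. We know of no functional of LDA-like cost that is exact for the response and the quasiparticles together.

In this work we construct such a functional, and we show why the usual forms of the Hamiltonian cannot provide one. As for the LDA, "exact" means that the jellium properties supplied as input are reproduced identically. We consider spin-unpolarized systems at zero temperature and use atomic units.

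We first specify the input. At density $n$, let $\mu(n)$ be the chemical potential and $\chi(q;n)<0$ the static response function. Let $\epsilon(k;n)$ be the quasiparticle dispersion, increasing in $k$, with $\epsilon(k_F)=\mu$ and Fermi velocity $v_F>0$. The density of states is $N_F=k_F^2/(\pi^2v_F)$.

A weak potential with Fourier components $V_{\bf q}$ induces a density $\delta n_{\bf q}=\chi V_{\bf q}$ and scatters a quasiparticle from ${\bf k}$ to ${\bf k}'={\bf k}+{\bf q}$. For on-shell pairs, $k'=k$, we define the amplitude per unit induced density by

$$
R(k,q;n)\,\delta n_{\bf q}=Z_k\,\langle{\bf k}'|V_{ext}+\delta V_H+\delta\Sigma(\epsilon_k)|{\bf k}\rangle , \tag{1}
$$

where $Z_k$ is the quasiparticle weight. The gap opened on a Bragg plane is $2|R\chi V_{\bf q}|$. Away from the Fermi surface, where quasiparticles decay, we use the real parts of $\epsilon$ and $R$, up to a chosen wavevector $k_{max}>k_F$. Monte Carlo results exist for $\chi$ [5,14], for the dispersion and effective mass [15], and for the vertex on the Fermi surface [16].

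With $w(q)=4\pi/q^2$, the compressibility sum rule and the static Ward identity [17] read

$$
\lim_{q\to0}\left[\frac1\chi+w\right]=-\mu'(n),\qquad R(k,0)=\frac{\partial\epsilon}{\partial n}-\mu'(n). \tag{2}
$$

Differentiating $\epsilon(k_F;n)=\mu$, with $dk_F/dn=\pi^2/k_F^2$, gives $R(k_F,0)=-1/N_F$. We assume that $R$ is differentiable in $q^2$ at $q=0$.

It is convenient to write sums over particle-hole pairs as

$$
\langle X\rangle=2\int\frac{d{\bf k}}{(2\pi)^3}\,\frac{f_k-f_{k'}}{\epsilon_{k'}-\epsilon_k}\,X({\bf k},{\bf k}'), \tag{3}
$$

where $f_k$ is the Fermi step. The weight is non-negative. If a one-particle Hamiltonian with dispersion $\epsilon$ is perturbed by matrix elements $U_{\bf q}({\bf k},{\bf k}')$, its density matrix per spin and its density change by

$$
\delta\rho({\bf k}',{\bf k})=-\frac{f_k-f_{k'}}{\epsilon_{k'}-\epsilon_k}\,U_{\bf q},\qquad \delta n_{\bf q}=-\langle U_{\bf q}\rangle . \tag{4}
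$$

The density is thus governed by off-shell elements, and the first-order spectrum by on-shell elements. In the usual inexpensive schemes the two are tied together, because the first-order Hamiltonian has the form

$$
U_{\bf q}=\tfrac12\,[X(k,q)+X(k',q)]\,\delta n_{\bf q}. \tag{5}
$$

This holds for every local potential, including the exact Kohn-Sham one. It holds for any sum of symmetrized products of a field and a spherical spreading function, as in Σ-GKS. It also holds for meta-GGAs, since $2{\bf k}\cdot{\bf k}'=k^2+k'^2-q^2$.

Suppose that such a scheme reproduces $\epsilon$, $\chi$ and the amplitudes of Eq. (1). Then $X=R$ for $q/2\le k\le k_{max}$. Only wavevectors within $q$ of $k_F$ contribute to Eq. (3). Hence, for $q<\min(2k_F/3,\,k_{max}-k_F)$, Eq. (4) requires

$$
1+\langle\bar R\rangle=0,\qquad \bar R\equiv\tfrac12[R(k,q)+R(k',q)]. \tag{6}
$$

*This sum rule is not an identity of many-body theory.* To show this, take the screened interaction $W(t)=\eta/(t^2+\lambda^2)$, for which Hartree-Fock theory is exact to first order in $\eta$. Put ${\bf p}=({\bf k}+{\bf k}')/2$. To this order the Hartree-Fock matrix element per unit density is

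$$
U^{HF}=a(q)-\frac12\,\frac{\int d{\bf p}'\,W({\bf p}-{\bf p}')\,h({\bf p}')}{\int d{\bf p}'\,h({\bf p}')},\qquad
h({\bf p})=\frac{f_{|{\bf p}-{\bf q}/2|}-f_{|{\bf p}+{\bf q}/2|}}{{\bf q}\cdot{\bf p}}, \tag{7}
$$

where $a(q)$ collects the local terms. With primes on $f$ denoting energy derivatives, Taylor expansion gives

$$
-h=f'+\frac{q^2}{8}f''+\frac{({\bf q}\cdot{\bf p})^2}{24}f'''+O(q^4)
=f'+\frac{q^2}{12}f''+\frac{({\bf q}\cdot\nabla)^2f'}{24}+O(q^4).
$$

Let $F_0(p^2)$ be the average of $-\frac12W({\bf p}-{\bf p}')$ over the sphere $p'=k_F$. Integrating by parts, and collecting the isotropic terms of order $q^2$ in a function $F_1$, we obtain

$$
U^{HF}=a+F_0(p^2)+q^2F_1(p^2)+\tfrac16({\bf q}\cdot{\bf p})^2F_0''(p^2)+O(q^4). \tag{8}
$$

On shell, ${\bf q}\cdot{\bf p}=0$ and $p^2=k^2-q^2/4$, so $R(k,q)$ is $a+F_0+q^2F_1$ evaluated at $k^2-q^2/4$. For a general pair, the arguments belonging to $k$ and $k'$ are $p^2\mp{\bf q}\cdot{\bf p}$. Their average $\bar R$ therefore has the form of Eq. (8) with $\frac12$ in place of $\frac16$.

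Self-consistency of Hartree-Fock theory gives $\langle U^{HF}\rangle=-1$, and for free electrons $\langle({\bf q}\cdot{\bf p})^2\rangle=nq^2$. To first order in $\eta$, then,

$$
1+\langle\bar R\rangle=\langle\bar R-U^{HF}\rangle=\tfrac13\,nq^2F_0''(k_F^2)+O(q^4). \tag{9}
$$

For large $\lambda$, the term $\eta t^4/\lambda^6$ in $W$ gives $F_0''\simeq-\eta/\lambda^6$. Since $F_0''(k_F^2)$ is analytic in $\lambda>0$, it vanishes only at isolated values of $\lambda$. For all other values, no scheme obeying Eq. (5) reproduces the weakly interacting gas, however many spreading functions it contains.

The remedy is to add an operator that vanishes on shell but changes the density [18]. We keep the Yukawa function of Ref. [4], written as $g(k)=\alpha^2/(k^2+\alpha^2)$ with $\alpha$ fixed, and represent the jellium data by $J\ge2$ of its powers:

$$
\epsilon(k;n)=\frac{k^2}{2}+V_{xc}^{LDA}(n)+\sum_{j=1}^J\beta_j(n)\,[g^j(k)-g^j(k_F)], \tag{10}
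$$

$$
R(k,q;n)=R_F(q;n)+\sum_{j=1}^Ju_j(q;n)\,[g^j(k)-g^j(k_F)]. \tag{11}
$$

We first take the data to have exactly this form, and treat general data at the end. Equation (11) also defines $R$ for $k<q/2$. The Ward identity becomes

$$
u_j(0;n)=\beta_j'(n),\qquad R_F(0;n)=-1/N_F. \tag{12}
$$

From these data we define

$$
u_0=-\frac{1+\langle\bar R\rangle}{\langle[g(k)-g(k')]^2\rangle},\qquad
U_*=\bar R+u_0\,[g(k)-g(k')]^2, \tag{13}
$$

$$
K=\langle U_*^2\rangle+2R_F-\frac1\chi,\qquad
\kappa=K-w-\mu'+\frac1{N_F}. \tag{14}
$$

The denominator of $u_0$ is positive for every $q>0$, because $g$ is strictly decreasing. Its numerator is the violation of Eq. (6). By construction,

$$
\langle U_*\rangle=-1,\qquad U_*=R(k,q)\ \text{ on shell}. \tag{15}
$$

These functions are regular at long wavelengths. The weight in Eq. (3) equals $\int_0^1dt\,\delta(\mu-t\epsilon_k-(1-t)\epsilon_{k'})$. Since $v_F>0$, the bracket of a smooth function of $k^2$ and $k'^2$ is smooth and rotationally invariant in ${\bf q}$ near zero. At $q=0$ it is $N_F$ times the value of the function at $k_F$.

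By Eq. (12), the numerator of $u_0$ is therefore proportional to $q^2$ at leading order, while the denominator is $N_Fg'(k_F)^2q^2/3+O(q^4)$. Hence $u_0(0;n)$ is finite. We choose $\beta_0(n)$ to be an antiderivative of it, so that $u_j(0;n)=\beta_j'(n)$ for $j=0$ too. Moreover $\langle U_*^2\rangle\to1/N_F$, so Eqs. (2) and (12) give $\kappa\to0$.

For $q>2k_{max}$ there are no on-shell pairs to fit, and we taper the coefficients in Eq. (11) to $u_j=0$ and $R_F=-1/\langle1\rangle$. Then $u_0=0$ at large $q$. Also $\kappa$ is bounded, because $1/\langle1\rangle$ and $-1/\chi$ both equal $q^2/4n+O(1)$ [5,19].

We now extend the model to inhomogeneous systems. For a kernel $c(q;n)$ that vanishes at $q=0$, define a filter evaluated at the local density [20]:

$$
(c\star F)({\bf r})=\sum_{\bf q}c(q;n({\bf r}))\,F_{\bf q}\,e^{i{\bf q}\cdot{\bf r}} .
$$

Let $I$ be any compact range of positive densities, with data available slightly beyond it. Let $\theta(n)$ be a smooth cutoff, equal to 1 on a neighbourhood of $I$ and zero outside the range of the data. Let $S(x)$ be smooth and bounded, with $S(x)=x$ on an interval around zero that may be as large as desired. The model self-energy is

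$$
\Sigma^0=\frac12\sum_{j=1}^J\left(b_j\,g^j+g^j\,b_j\right)+[g,[g,b_0]], \tag{16}
$$

$$
b_j({\bf r})=\theta(n)\left\{\beta_j(n)+S\big((u_j-\beta_j')\star n\big)\right\},\qquad j=0,\dots,J, \tag{17}
$$

where $g$ acts by convolution and $n=n({\bf r})$. The terms with $j\ge1$ have the form used in Ref. [4]. The double commutator has matrix elements $b_{0,{\bf q}}[g(k)-g(k')]^2$.

The expectation value of $\Sigma^0$ is $\sum_j\int b_jm_j$, where, summing over occupied spin orbitals,

$$
m_j=\mathrm{Re}\sum_i\phi_i^*\,(g^j\phi_i)\quad(j\ge1),\qquad m_0=2m_2-2\sum_i|g\phi_i|^2 . \tag{18}
$$

Let $\bar m_j(n)$ be the values of these fields for the filled Fermi sphere of density $n$. Then $\bar m_0=0$, and $\bar m_j'=g^j(k_F)$ for $j\ge1$. Our total energy is

$$
E=T+E_{ext}+E_H+E_{xc}^{LDA}+\sum_{j=0}^J\int d{\bf r}\;b_j\,[m_j-\bar m_j(n)]+E_\kappa , \tag{19}
$$

$$
E_\kappa=\int d{\bf r}\;\theta(n)\,S\!\left(\tfrac12\,n\,(\kappa\star n)-\tfrac14\,\kappa\star n^2\right). \tag{20}
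$$

Equation (20) is a bounded version of the quadratic functional of Kohn and Sham [1,7], with a different kernel. Variation with respect to the orbitals gives the Hamiltonian

$$
\hat h=-\tfrac12\nabla^2+V_{ext}+V_H+V_{xc}^{LDA}+\Sigma^0+V_m, \tag{21}
$$

$$
V_m({\bf r})=-\sum_jb_j\bar m_j'+\sum_j\int d{\bf r}'\,[m_j-\bar m_j]({\bf r}')\,\frac{\delta b_j({\bf r}')}{\delta n({\bf r})}+\frac{\delta E_\kappa}{\delta n({\bf r})}.
$$

The functional is controlled for densities far from uniform. Since $0<g\le1$, the operator norm of $\Sigma^0$ is at most $4\sup|b_0|+\sum_{j\ge1}\sup|b_j|$, which is bounded independently of the density. Also $0\le\bar m_j\le n$, and $\theta(n)$ is bounded by a constant times $n$. For any $N$ orthonormal orbitals, therefore,

$$
|E-E^{LDA}|\le CN,
$$

with $C$ independent of the volume and of the plane-wave cutoff. The energy is bounded below whenever the LDA energy is.

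It is also size consistent. If two fragments with smooth, compactly supported orbitals are moved apart, the filtered fields of each vanish at the other by the Riemann-Lebesgue lemma. The cutoff $\theta$ confines the new integrals to the fragments, so these integrals become additive.

The cost remains close to that of the LDA. The local potentials and $\Sigma^0$ together form a sum of operators $g^jB_{jl}({\bf r})g^l$ with $0\le j,l\le J$. Applying $\hat h$ to an orbital thus takes $J+1$ fast Fourier transforms to real space and $J+1$ back, and the same real-space functions give the $m_j$. For $J=2$ this is six transforms, against two for the LDA and eight for a meta-GGA.

The filters are evaluated by interpolating their kernels between $L$ densities, as in Ref. [21]. This takes $O(JL)$ transforms per iteration, independently of the number of orbitals. No products of pairs of different orbitals are formed.

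We can now state the main result. *At every density $n_0$ in $I$:*

1. *The uniform gas is a self-consistent solution, with the exact energy and the dispersion $\epsilon(k;n_0)$.*
2. *The second variation of $E$ about it is positive. For any weak static potential, the density is exact to first order and the energy to second order.*
3. *Every on-shell matrix element of the first-order self-consistent Hamiltonian equals $R\chi V_{\bf q}$.*

For the uniform gas all the filters vanish, $m_j=\bar m_j$ and $b_j=\beta_j$. The energy therefore reduces to the LDA value. The double commutator vanishes, and Eq. (21) gives exactly Eq. (10). Since this dispersion is increasing, its lowest states fill the Fermi sphere. This proves the first statement.

For the second, add a potential of zero mean and vary the orbitals at fixed $N$. To first order, $\delta b_{j,{\bf q}}=u_j\,\delta n_{\bf q}$. To second order,

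$$
\int b_j[m_j-\bar m_j]=\beta_j\!\int(\delta m_j-\bar m_j'\delta n)+\int\delta b_j\,(\delta m_j-\bar m_j'\delta n)-\tfrac12\beta_j\bar m_j''\!\int\delta n^2 . \tag{22}
$$

The first terms on the right combine with the kinetic energy and the linear part of $E_{xc}^{LDA}$ to give $\mathrm{Tr}[(\epsilon-\mu)\delta\rho]$. Here we have used $\mathrm{Tr}\,\delta\rho=0$ and $\int m_0=0$.

Any first-order rotation of occupied into empty orbitals can be parametrized by a function $U_{\bf q}$ as in Eq. (4). To second order the trace is then the sum of $(\epsilon_{k'}-\epsilon_k)|\delta\rho|^2$ over particle-hole pairs, which is $\frac12\sum_{\bf q}\langle|U_{\bf q}|^2\rangle$ per unit volume. A uniform rearrangement of the occupations leaves $n$ unchanged and can only raise this trace.

Next put $s=U_*-R_F$. By Eqs. (11) and (13),

$$
s=\sum_{j\ge1}u_j\left\{\tfrac12[g^j(k)+g^j(k')]-g^j(k_F)\right\}+u_0[g(k)-g(k')]^2 .
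$$

It follows that

$$
\sum_ju_j(\delta m_j-\bar m_j'\delta n)_{\bf q}=-\langle sU_{\bf q}\rangle ,
$$

which evaluates the second terms of Eq. (22).

In $E_\kappa$, the argument of $S$ is identically $\frac12\delta n\,(\kappa\star\delta n)-\frac14\kappa\star\delta n^2$. To second order the last term integrates to zero, because $\kappa(0)=0$, and the first gives $\frac12\sum_{\bf q}\kappa|\delta n_{\bf q}|^2$ per unit volume.

Finally, Eq. (10) gives $\sum_j\beta_j\bar m_j''=(v_F-k_F)\pi^2/k_F^2$, while $dV_{xc}^{LDA}/dn=\mu'-\pi^2/k_F$. The total coefficient of $\frac12|\delta n_{\bf q}|^2$ is therefore

$$
w+\frac{dV_{xc}^{LDA}}{dn}-\sum_j\beta_j\bar m_j''+\kappa=w+\mu'-\frac1{N_F}+\kappa=K .
$$

The second-order energy per unit volume is thus

$$
E_2=\sum_{\bf q}\left\{\tfrac12\langle|U_{\bf q}|^2\rangle+\tfrac12K|\delta n_{\bf q}|^2+\mathrm{Re}\,\delta n_{\bf q}^*\left(V_{\bf q}-\langle sU_{\bf q}\rangle\right)\right\}. \tag{23}
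$$

By Eq. (4), $\langle sU_{\bf q}\rangle=\langle U_*U_{\bf q}\rangle+R_F\,\delta n_{\bf q}$. Inserting Eq. (14) completes a square:

$$
E_2=\sum_{\bf q}\left\{\tfrac12\left\langle|U_{\bf q}-U_*\delta n_{\bf q}|^2\right\rangle-\frac{|\delta n_{\bf q}|^2}{2\chi(q)}+\mathrm{Re}\,\delta n_{\bf q}^*V_{\bf q}\right\}. \tag{24}
$$

The quadratic part is positive because $\chi<0$. Since $\langle U_*\rangle=-1$, the choice $U_{\bf q}=U_*\delta n_{\bf q}$ is consistent with Eq. (4) for any $\delta n_{\bf q}$, so the square vanishes at the minimum. Minimizing the rest gives

$$
\delta n_{\bf q}=\chi(q)V_{\bf q},\qquad E_2=\tfrac12\sum_{\bf q}\chi(q)\,|V_{\bf q}|^2 .
$$

These are the exact results, which proves the second statement. In particular, the local field factor used as a test in Ref. [4] is reproduced at every wavevector.

For the third statement we linearize Eq. (21). The same identities give, for all pairs of plane waves whether occupied or empty,

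$$
\langle{\bf k}'|\delta\hat h|{\bf k}\rangle=V_{\bf q}+(K+s)\,\delta n_{\bf q}-\langle sU_{\bf q}\rangle . \tag{25}
$$

At the minimum, $V_{\bf q}=\delta n_{\bf q}/\chi$ and $\langle sU_{\bf q}\rangle=(\langle U_*^2\rangle+R_F)\,\delta n_{\bf q}$. With Eq. (14), the right-hand side becomes $(R_F+s)\,\delta n_{\bf q}=U_*\,\delta n_{\bf q}$, and Eq. (15) completes the proof.

First-order degenerate perturbation theory involves only on-shell elements. The gaps on Bragg planes and the first-order distortion of the Fermi surface are therefore those of the input quasiparticle theory. The jellium bandwidth is correct by the first statement.

It remains to treat data that are not of the form of Eqs. (10) and (11). Suppose that $\epsilon$, $\partial\epsilon/\partial n$ and $R$ are infinitely differentiable in $k^2$, uniformly in $q$ and $n$, and that $k^{-1}\partial\epsilon/\partial k$ has a positive lower bound. Continue them smoothly, preserving this bound, so that $\epsilon-k^2/2$ and $R$ are constant at large $k$. These two functions are then smooth in $x=g(k)$ on $[0,1]$.

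Let $P_J$ denote Chebyshev interpolation of degree $J$ in $x$. We fix the coefficients in three steps:

- Take the $\beta_j$ from $P_J[\epsilon-k^2/2]$, and adjust $\beta_1$ to make $v_F$ exact.
- Take the $u_j(q)-\beta_j'$ from $P_J[R(\cdot,q)-R(\cdot,0)]$.
- Keep $R_F(q)=R(k_F,q)$ unchanged.

Equation (12) then holds exactly. For infinitely differentiable functions, the error of $P_J$ and of any fixed derivative falls faster than every power of $J$ [22]. The adjustment of $\beta_1$ and its density derivative are of the same order. By Eq. (2), so are the errors in $\epsilon$ and $R$. In particular the fitted dispersion is increasing for all sufficiently large $J$.

Whenever it is increasing, the proof above applies to the fitted data. *The jellium energy, the full response function, the effective mass and the Fermi-surface scattering amplitude are therefore exact at finite $J$.* Truncation affects only the quasiparticles away from the Fermi surface.

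Interpolating the kernels in the density is also controlled. The interpolated kernels still vanish at $q=0$, so the first statement holds throughout $I$, and the other two hold exactly at the $L$ nodes. Between the nodes, setting Eq. (25) equal to $U_{\bf q}$ and using Eq. (4) gives

$$
\frac1\chi=\langle s^2\rangle-K-\frac{(1+\langle s\rangle)^2}{\langle1\rangle},\qquad
\frac{U_{\bf q}}{\delta n_{\bf q}}=s-\frac{1+\langle s\rangle}{\langle1\rangle}.
$$

These expressions are polynomials in the interpolated kernels, so their errors vanish with the interpolation error.

Table I compares the scheme with earlier ones. Our results are analytic, and we have not tested the functional on a real material. Beyond the orders stated it depends on the choices of $\alpha$, $\theta$, $S$ and the continuation of the data, and we make no claim about its accuracy for strongly inhomogeneous systems such as silicon. An implementation will need a tabulation of $R$ away from the Fermi surface. We have proved the failure of Eq. (6) for a screened interaction only; the construction applies to the Coulomb gas whether or not that sum rule fails there.

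To summarize, Hamiltonians built from local potentials, position-dependent masses or symmetrized spreading functions impose a spurious relation between screening and quasiparticle scattering. A double commutator removes it with a fixed number of Fourier transforms per orbital. The resulting functional is size consistent, and for weakly inhomogeneous systems it gives the total energy to second order and the quasiparticle bands to first order from a single self-consistent calculation.

**TABLE I.** Jellium properties reproduced by construction, and the number of Fourier transforms needed to apply the Hamiltonian to one orbital. All the schemes reproduce the jellium energy, and all but the last obey Eq. (5). In the last row, $\epsilon$ and $R$ are exact at the Fermi surface and converge with $J$ elsewhere.

| Scheme | $\chi(q)$ at all $q$ | $\epsilon(k)$ | $R(k,q)$ | Transforms |
|---|---|---|---|---|
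| LDA, GGA | no | no | no | 2 |
| Non-local density functionals [6,7] | yes | no | no | 2 |
| Meta-GGAs [12] | no | no | no | 8 |
| Σ-GKS [4] | no | no | no | 4 |
| This work | yes | yes | yes | $2J+2$ |

---

[1] P. Hohenberg and W. Kohn, Phys. Rev. **136**, B864 (1964); W. Kohn and L. J. Sham, Phys. Rev. **140**, A1133 (1965).

[2] J. P. Perdew and M. Levy, Phys. Rev. Lett. **51**, 1884 (1983); L. J. Sham and M. Schlüter, *ibid.* **51**, 1888 (1983); D. Mearns, Phys. Rev. B **38**, 5906 (1988).

[3] A. Seidl, A. Görling, P. Vogl, J. A. Majewski, and M. Levy, Phys. Rev. B **53**, 3764 (1996); G. E. Engel and W. E. Pickett, *ibid.* **54**, 8420 (1996).

[4] P. Sánchez-Friera and R. W. Godby, Phys. Rev. Lett. **85**, 5611 (2000); cond-mat/0012111.

[5] S. Moroni, D. M. Ceperley, and G. Senatore, Phys. Rev. Lett. **75**, 689 (1995).

[6] O. Gunnarsson, M. Jonson, and B. I. Lundqvist, Phys. Rev. B **20**, 3136 (1979); see also I. I. Mazin and D. J. Singh, cond-mat/9709138.

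[7] M. Palummo, G. Onida, R. Del Sole, M. Corradini, and L. Reining, Phys. Rev. B **60**, 11329 (1999).

[8] L. J. Sham and W. Kohn, Phys. Rev. **145**, 561 (1966); C. S. Wang and W. E. Pickett, Phys. Rev. Lett. **51**, 597 (1983).

[9] M. Vanzini *et al.*, arXiv:1708.02450 and arXiv:1903.07930.

[10] A. Bulgac, C. Lewenkopf, and V. Mickrjukov, chem-ph/9508001.

[11] B. G. Janesko, J. Chem. Phys. **133**, 104103 (2010).

[12] T. Lebeda, T. Aschebrock, and S. Kümmel, Phys. Rev. Lett. **133**, 136402 (2024); Y. Wang, C. Shahi, J. P. Perdew, and A. Ruzsinszky, arXiv:2609.09034.

[13] X. Cai, H. Wang, and K. Chen, arXiv:2604.25199.

[14] A. D. Kaplan and C. A. Kukkonen, Phys. Rev. B **107**, L201120 (2023); M. H. Güneş *et al.*, arXiv:2610.40093.

[15] K. Haule and K. Chen, arXiv:2012.03146; P. Hou *et al.*, arXiv:2605.02294.

[16] X. Cai *et al.*, arXiv:2512.19382.

[17] P. Nozières, *Theory of Interacting Fermi Systems* (Benjamin, New York, 1964). The second identity states that, under a slow modulation, the local quasiparticle energy is $\epsilon(k;n({\bf r}))$ plus the electrostatic potential, while the electrochemical potential stays constant.

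[18] That on-shell data leave off-shell elements undetermined is familiar from scattering theory: H. Ekstein, Phys. Rev. **117**, 1590 (1960). A related choice of off-diagonal elements arises in quasiparticle self-consistent $GW$: S. V. Faleev, M. van Schilfgaarde, and T. Kotani, Phys. Rev. Lett. **93**, 126406 (2004).

[19] A. Holas, in *Strongly Coupled Plasma Physics*, edited by F. J. Rogers and H. E. DeWitt (Plenum, New York, 1987).

[20] We take the kernels to be continuous, and differentiable in the density except at the Kohn anomaly $q=2k_F$. The response formulas extend to that wavevector by continuity. Smoothly interpolated kernels are differentiable in the density everywhere.

[21] G. Román-Pérez and J. M. Soler, Phys. Rev. Lett. **103**, 096102 (2009).

[22] L. N. Trefethen, *Approximation Theory and Approximation Practice* (SIAM, Philadelphia, 2013), Chaps. 7 and 21. If the $p$th derivative has bounded variation, the uniform interpolation error is $O(J^{-p})$. Each differentiation costs at most a factor $J^2$.
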